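\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm,amsthm,cite}
\usepackage[hidelinks]{hyperref}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dB}{\underline{\underline{B_N}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Storage-Retrieval Lower Bound in Private Information Retrieval Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A private information retrieval (PIR) system with $N$ servers can trade its storage cost $\alpha$ against its download cost $\beta$. Guo, Zhou, and Tian proved an explicit lower bound on $(N-m)\alpha+m\beta$ that holds for arbitrary storage codes. They first derived a family of bounds indexed by a polytope of multipliers, and then constructed and verified two points of that polytope. In this work, we prove the same bound, for all parameters, directly from three chain-rule inequalities. The induction step is a single weighted sum, and the two-message base case is an extremal argument that uses the third inequality only once. The polytope and its two points are not needed, and the two-message bound takes a much shorter form. For completeness, we also recover the whole parametrized family by a summation by parts.
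\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{chor} lets a user obtain one of $K$ messages from $N$ servers while no single server learns which one is wanted. When every server holds all the messages, the minimum download cost was determined by Sun and Jafar \cite{SJ}. Smaller storage makes the retrieval more expensive, and this tradeoff is understood for several classes of storage codes. Banawan and Ulukus \cite{BU} treated messages that are separately coded by a maximum distance separable (MDS) code, and Attia, Kumar, and Tandon \cite{AKT} treated uncoded storage. Joint MDS coding was studied by Sun and Tian \cite{ST}, and recently by Xu et al.\ \cite{Xu}.

Less is known when the storage code is arbitrary. Write $\alpha$ and $\beta$ for the normalized storage and download costs per server. Tian \cite{Tian} gave two bounds aimed at the ends of the tradeoff curve, one of which is $(N-1)\alpha+\beta\geq K$. Guo, Zhou, and Tian \cite{GZT} then bounded $(N-m)\alpha+m\beta$ for every $m=1,\ldots,N$. Their main converse \cite[Theorem 2]{GZT} is an explicit recursion in $K$, started from a separate formula at $K=2$.

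The proof in \cite{GZT}, which is the only one we know of, has two stages. First, a family of entropy inequalities is combined using an array of multipliers, and the leftover storage entropies are cancelled by a weighted subset entropy inequality. This gives one bound for each point of a polytope \cite[Theorem 1]{GZT}. Second, one array is constructed for $K=2$ and another for $K\geq3$, and each is shown to lie in the polytope by a case analysis.

In this work, we replace both stages by a direct argument with three parts.
\begin{enumerate}
\item Three basic inequalities: The induction is carried out on joint entropies of one fixed code. All that it needs about them follows from the chain rule and Han's inequality.
\item A one-line induction step: Every storage entropy that occurs is compared with a single one. This leaves one scalar budget in place of the polytope, and the recursion of \cite{GZT} is what results from spending the budget greedily.
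\item An extremal argument for two messages: The third inequality is applied only at the index where a certain ratio is largest. This gives one linear constraint, from which the bound is read off without any multipliers.
\end{enumerate}

The first part rests on known ideas. Decoding a message, conditioning on it, and changing the request at one server is the method of \cite{SJ}. Conditioning each answer on the storage of the servers before it, and averaging over all orders of the servers, comes from the proof of \cite[Theorem 1]{AKT}. Joint entropies of answers and stored contents were used in \cite{Tian,GZT}. Our three inequalities are rearrangements of \cite[Lemma 2]{GZT} and of two special cases of \cite[Lemma 3]{GZT}, and we prove them afresh. The contribution lies in the second and third parts, which remove the rest of the earlier proof. The separate bound for large slopes in \cite[Theorem 3]{GZT} is not considered here.

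Section \ref{sec:model} fixes the model, and Section \ref{sec:basic} gives the three inequalities. The main theorem is stated and proved in Section \ref{sec:bounds}, where we also state the parametrized family. Section \ref{sec:conclusion} concludes. The appendices match our formulas with those of \cite{GZT} and derive the parametrized family.

\section{Problem Formulation}\label{sec:model}
Let $[i:j]=\{i,\ldots,j\}$, which is empty if $i>j$, and let $X_{i:j}=(X_i,\ldots,X_j)$. Throughout, $N,K\geq2$. The messages $W_1,\ldots,W_K$ are independent and uniform on $\mathcal{X}^L$, and logarithms are to base $|\mathcal{X}|$. Server $n$ stores a function $S_n\in\mathcal{S}_n$ of the messages.

The user holds a random key $\bF$ that is independent of the messages. To request $W_k$, the user sends server $n$ a query $Q_n^{[k]}$, which is a function of $\bF$. The server returns
\[
A_n^{[k]}=\varphi_n(Q_n^{[k]},S_n)\in\mathcal{Y}^{\ell_n},
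\]
where the length $\ell_n$ is determined by the query. A PIR code must meet two requirements:
\begin{itemize}
\item Correctness: $W_k$ is a function of $(\bF,A^{[k]}_{1:N})$.
\item Privacy: for each $n$, the distribution of $Q_n^{[k]}$ does not depend on $k$.
\end{itemize}
The pair $(\alpha,\beta)$ is \emph{achievable} if some PIR code has
\[
\alpha\geq\frac{1}{NL}\sum_{n=1}^N\log|\mathcal{S}_n|,\qquad
\beta\geq\frac{\log|\mathcal{Y}|}{NL}\sum_{n=1}^N\mathbb{E}(\ell_n).
\]
For such a code,
\begin{equation}\label{eq:costs}
\alpha\geq\frac{1}{NL}\sum_{n=1}^NH(S_n),\qquad
\beta\geq\frac{1}{NL}\sum_{n=1}^NH(A_n^{[k]}|\bF).
\end{equation}
Privacy will be used in the following form. If $Z$ is any function of the messages, then
\begin{equation}\label{eq:privacy}
H(A_n^{[k]}|\bF,Z)=\sum_q\Pr(Q_n^{[k]}=q)\,H\big(\varphi_n(q,S_n)\,\big|\,Z\big)
\quad\text{does not depend on }k.
\end{equation}

\section{Three Basic Inequalities}\label{sec:basic}

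\subsection{The Joint Entropies}
Fix a code that achieves $(\alpha,\beta)$. Relabel its servers by an independent, uniformly random permutation $\Pi$, so that from now on $S_n$ and $A_n^{[k]}$ belong to server $\Pi(n)$. For $k\in[1:K]$, write
\[
h_k(X|Y)\triangleq\frac1L H(X|Y,\bF,\Pi,W_{k+1:K}).
\]
Thus $k$ counts the messages that are still unknown. Since $h_k$ is an average over all labelings, it is unchanged when the server indices in its arguments are permuted. Under $h_k$, each answer is a function of the content stored at its server.

We shall use Han's inequality \cite{Han} in its symmetric form: if $h_k(X_\cA|Y)$ depends only on $|\cA|$, then
\begin{equation}\label{eq:han}
\frac{h_k(X_\cA|Y)}{|\cA|}\quad\text{is non-increasing in }|\cA|.
\end{equation}
Indeed, the chain-rule increments $h_k(X_i|X_{1:i-1},Y)$ are non-increasing in $i$, and hence so are their averages.

The quantity to be bounded is
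\[
f_k(m)\triangleq h_k(A^{[k]}_{1:m},S_{m+1:N}),\qquad m\in[1:N].
\]
Its arguments determine $W_k$ by correctness, so $f_1(m)=1$. By subadditivity and \eqref{eq:costs},
\begin{equation}\label{eq:top}
(N-m)\alpha+m\beta\geq f_K(m).
\end{equation}

\subsection{The Inequalities}
Fix $k\in[1:K-1]$. For $j\in[1:N]$, define the nonnegative numbers
\[
s_j\triangleq h_k(S_{j+1:N}),\qquad
a_j\triangleq h_k(A^{[k]}_j|S_{j+1:N}),\qquad
b_j\triangleq h_k(S_j|A^{[k]}_j,S_{j+1:N}).
\]
Then $s_N=0$, and the chain rule gives
\begin{equation}\label{eq:split}
s_{j-1}=s_j+a_j+b_j,\qquad j\in[2:N].
\end{equation}

\begin{lemma}\label{lem:basic}
We have
\begin{align}
f_{k+1}(m)&\geq1+s_m+\sum_{j=1}^ma_j,&&m\in[1:N],\label{eq:A}\\
f_k(j)&\leq s_j+ja_j,&&j\in[1:N],\label{eq:B}\\
s_j&\geq(N-j)\Big(\frac{f_k(N)}{N}+b_{j+1}\Big),&&j\in[1:N-1].\label{eq:C}
\end{align}
\end{lemma}
\begin{proof}
Since the arguments of $f_{k+1}(m)$ determine $W_{k+1}$,
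\[
f_{k+1}(m)=1+h_k(A^{[k+1]}_{1:m},S_{m+1:N})
=1+s_m+\sum_{j=1}^mh_k(A_j^{[k+1]}|A^{[k+1]}_{j+1:m},S_{m+1:N}).
\]
The $j$-th summand is at least $h_k(A_j^{[k+1]}|S_{j+1:N})$. This equals $a_j$, by \eqref{eq:privacy} applied for each value of $\Pi$, and \eqref{eq:A} follows.

Inequality \eqref{eq:B} is the subadditivity bound $h_k(A^{[k]}_{1:j}|S_{j+1:N})\leq ja_j$.

For \eqref{eq:C}, expand
\[
s_j=h_k(A^{[k]}_{j+1:N})+\sum_{i=j+1}^Nh_k(S_i|A^{[k]}_{j+1:N},S_{i+1:N}).
\]
The first term is at least $\frac{N-j}{N}f_k(N)$ by \eqref{eq:han}. Each summand is at least $h_k(S_i|A_i^{[k]},S_{[j+1:N]\setminus\{i\}})$, which equals $b_{j+1}$ by symmetry.
\end{proof}

\section{The Lower Bounds}\label{sec:bounds}

\subsection{The Explicit Bound on $(N-m)\alpha+m\beta$}
For $m\in[1:N]$, define
\begin{equation}\label{eq:G2}
G(2,m)\triangleq2-\frac{\gamma}{N},\qquad\text{where}\quad
\gamma\triangleq\max_{i\in[1:N-1]}\frac{\binom m2-\binom i2}{N-i}\geq0.
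\end{equation}
Next, let $r$ be the smallest positive integer for which
\begin{equation}\label{eq:r}
\Delta_r\triangleq N-m-\sum_{j=r+1}^m\frac{N-j}{j}\geq0.
\end{equation}
Note that $r\leq\max\{1,m-1\}<N$. For $K\geq3$, define
\begin{equation}\label{eq:GK}
G(K,m)\triangleq1+\frac{\Delta_r}{N-r}\,G(K-1,r)+\sum_{j=r+1}^m\frac{G(K-1,j)}{j}.
\end{equation}

\begin{theorem}[{\cite[Theorem 2]{GZT}}]\label{thm:main}
For $N,K\geq2$ and $m\in[1:N]$, every achievable $(\alpha,\beta)$ satisfies
\[
(N-m)\alpha+m\beta\geq G(K,m).
\]
\end{theorem}

The bound is written differently in \cite{GZT}, where it is denoted by $\dB(K,m)$. The following identity confirms that the two statements are the same. Its verification is in Appendix \ref{app:same}.

\begin{proposition}\label{prop:same}
$G(K,m)=\dB(K,m)$ for all $N,K\geq2$ and $m\in[1:N]$.
\end{proposition}

The proof of Theorem \ref{thm:main} consists of two lemmas. The first is the induction step.

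\begin{lemma}\label{lem:step}
Let $k\in[1:K-1]$ and $m\in[1:N]$. If $0\leq w_j\leq1/j$ for $j\in[1:m]$, and $\sum_{j=1}^m(N-j)w_j\leq N-m$, then
\[
f_{k+1}(m)\geq1+\sum_{j=1}^mw_jf_k(j).
\]
\end{lemma}
\begin{proof}
Put $\sigma=s_m/(N-m)$ if $m<N$, and $\sigma=h_k(S_N)$ if $m=N$. In both cases $s_m=(N-m)\sigma$, and \eqref{eq:han} gives $s_j\leq(N-j)\sigma$ for $j\leq m$. By \eqref{eq:B} and then \eqref{eq:A},
\[
\sum_{j=1}^mw_jf_k(j)\leq\sum_{j=1}^mw_j\big((N-j)\sigma+ja_j\big)
\leq s_m+\sum_{j=1}^ma_j\leq f_{k+1}(m)-1.\qedhere
\]
\end{proof}

The second is the base case.

\begin{lemma}\label{lem:base}
For $m\in[1:N]$, we have $f_2(m)\geq2-\gamma/N$.
\end{lemma}
\begin{proof}
Take $k=1$, so that $f_1(j)=1$ and $s_j\leq1$ for all $j$. Put
\[
e_j=\frac{1-s_j}{j}\geq0,\qquad p_j=\frac{b_{j+1}}{j}\geq0.
\]
Then \eqref{eq:B} says that $a_j\geq e_j$. By \eqref{eq:A}, \eqref{eq:split}, and $s_1+a_1\geq1$,
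\begin{equation}\label{eq:loss}
f_2(m)\geq1+s_1+a_1-\sum_{j=2}^mb_j\geq2-\sum_{j=1}^{m-1}jp_j.
\end{equation}
This settles $m=1$, so assume $m\geq2$. By \eqref{eq:split},
\[
jp_j=(j+1)e_{j+1}-je_j-a_{j+1}\leq j(e_{j+1}-e_j).
\]
Hence $p_1+\cdots+p_{t-1}\leq e_t$ for every $t$.

Now choose $t$ so that $p_t$ is the largest of $p_1,\ldots,p_{m-1}$. At $j=t$, inequality \eqref{eq:C} reads $1-te_t\geq(N-t)(1/N+tp_t)$, that is, $e_t+(N-t)p_t\leq1/N$. Since $p_t+\cdots+p_{m-1}\leq(m-t)p_t$, we obtain
\begin{equation}\label{eq:one}
\sum_{j=1}^{m-1}p_j+(N-m)p_t\leq\frac1N.
\end{equation}
For every $i\in[1:m-1]$, the definition of $\gamma$ gives
\[
\sum_{j=i}^{m-1}(j-\gamma)=\binom m2-\binom i2-(m-i)\gamma\leq(N-m)\gamma.
\]
In particular, the positive terms among $j-\gamma$, $j\in[1:m-1]$, sum to at most $(N-m)\gamma$. Using $0\leq p_j\leq p_t$ and then \eqref{eq:one},
\[
\sum_{j=1}^{m-1}jp_j=\gamma\sum_{j=1}^{m-1}p_j+\sum_{j=1}^{m-1}(j-\gamma)p_j
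\leq\gamma\Big(\sum_{j=1}^{m-1}p_j+(N-m)p_t\Big)\leq\frac{\gamma}{N}.
\]
Substituting this into \eqref{eq:loss} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $f_k(m)\geq G(k,m)$ for all $m$, by induction on $k\in[2:K]$. The case $k=2$ is Lemma \ref{lem:base}. For the step, apply Lemma \ref{lem:step} with
\[
w_j=\frac1j\quad(r<j\leq m),\qquad w_r=\frac{\Delta_r}{N-r},\qquad w_j=0\quad(j<r).
\]
By \eqref{eq:r}, these weights are nonnegative and $\sum_j(N-j)w_j=N-m$. Also $w_r\leq1/r$: for $r\geq2$ this is the inequality $\Delta_{r-1}<0$, and for $r=1$ it follows from $\Delta_1\leq N-1$. The lemma and \eqref{eq:GK} thus give $f_{k+1}(m)\geq G(k+1,m)$. Finally, apply \eqref{eq:top}.
\end{proof}

\begin{remark}
The two endpoints need not be supplied from outside. Lemma \ref{lem:step} gives $f_{k+1}(1)\geq1+f_k(1)$ and $f_{k+1}(N)\geq1+f_k(N)/N$, so that
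\begin{equation}\label{eq:ends}
f_k(1)\geq k,\qquad f_k(N)\geq1+\frac1N+\cdots+\frac{1}{N^{k-1}}.
\end{equation}
At $k=K$, these are the converses of \cite[Theorem 1]{Tian} and \cite{SJ}.
\end{remark}

\begin{remark}
The induction in \cite{GZT} passes through \cite[Lemma 4]{GZT}, which bounds a conditional joint entropy from below by the optimal cost of a system with fewer messages. We neither use nor claim that comparison, since our induction stays within one code.
\end{remark}

\subsection{The Parametrized Bound}
Theorem \ref{thm:main} did not require the family in \cite[Theorem 1]{GZT}, but that family also follows quickly in the present notation. For $m\in[2:N-1]$, consider nonnegative numbers $c_j^n$, $j\in[1:m]$, $n\in[0:N-j+1]$, with $\sum_nc_j^n=1$ for each $j$. Set $c_j^n=0$ for $j>m$, and put
\begin{equation}\label{eq:d}
d_i\triangleq c_{i-1}^0+\sum_{j=2}^{i-1}\Big(\frac1{i-j}-\frac1{i-1}\Big)c_j^{i-j}+\sum_{n=1}^{N-i+1}\frac{n-1}{n}\,c_i^n,\qquad i\in[2:N].
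\end{equation}
Call the array $\bm c$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{i=j}^N(N-i+1)d_i\geq\sum_{i=j}^m(N-i+1),\qquad j\in[2:m].
\end{equation}
Starting from $\widetilde B(1,m)=1$, $\widetilde B(k,1)=k$, and $\widetilde B(k,N)=\sum_{i=0}^{k-1}N^{-i}$, define for $m\in[2:N-1]$
\begin{equation}\label{eq:Bt}
\widetilde B(k+1,m)\triangleq1+c_1^1k+\sum_{j=2}^m\sum_{n=1}^{N-j+1}\frac{c_j^n}{j+n-1}\,\widetilde B(k,j+n-1).
\end{equation}
Admissibility depends on $m$, so we allow any admissible array to be chosen for each pair $(k,m)$.

\begin{theorem}[{\cite[Theorem 1]{GZT}}]\label{thm:family}
For $N,K\geq2$, $m\in[1:N]$, and every choice of admissible arrays, every achievable $(\alpha,\beta)$ satisfies $(N-m)\alpha+m\beta\geq\widetilde B(K,m)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:family}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We gave a direct proof of the explicit storage-retrieval bound of Guo, Zhou, and Tian. The recursion in the number of messages comes from one scalar budget, and its base case comes from one extremal index. The argument reproduces the known bound exactly, and it leaves the gap to the best known codes open.

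\appendices
\section{Proof of Proposition \ref{prop:same}}\label{app:same}
We recall each case of the definition of $\dB$ in \cite{GZT} and compare it with $G$.

\textit{The endpoints.} These are $\dB(K,1)=K$ and $\dB(K,N)=\sum_{i=0}^{K-1}N^{-i}$. For $m=1$ we have $\gamma=0$, $r=1$, and $\Delta_r=N-1$. For $m=N$ we have $\gamma=r=N-1$ and $\Delta_r=0$. Thus \eqref{eq:G2} and \eqref{eq:GK} give the same values. From now on, let $m\in[2:N-1]$.

\textit{The case $K\geq3$.} Here
\[
\dB(K,m)=1+\sum_{j=j^*}^m\frac{\dB(K-1,j)}{j}
+\Big[\frac{(N-m)(m-1)}{m}-\sum_{i=j^*+1}^m\frac{N-i+1}{i-1}\Big]\frac{\dB(K-1,j^*-1)}{N-j^*+1},
\]
where $j^*$ is the least integer in $[2:m]$ that makes the bracket nonnegative. The bracket equals $\Delta_{j^*-1}$. Hence $r=j^*-1$, and this is the recursion \eqref{eq:GK}.

\textit{The case $K=2$.} Put $P=(N-m)(N+m-1)$. Here
\[
j^*=\max\Big\{2,\Big\lceil N+\tfrac12-\sqrt{P+\tfrac14}\,\Big\rceil\Big\}\in[2:m],
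\]
and with $u=j^*-1$ the definition reads
\begin{align*}
\dB(2,m)=1&+\bigg[\frac{m-u}{N}+\sum_{j=u+1}^{m-1}\frac{(m-j)(m+j-1)}{2j(j-1)N}\bigg]\\
&+\bigg[\frac{N-u-1}{N-u}-\frac{(m-u-1)(m+u)}{2u(N-u)}\bigg].
\end{align*}
Let $T=\binom m2-\binom u2$. Since $(m-j)(m+j-1)=m(m-1)-j(j-1)$, the sum telescopes, and the first bracket equals $T/(Nu)$. The second bracket equals $1-T/(u(N-u))$. Therefore
\[
\dB(2,m)=2-\frac{T}{N(N-u)}.
\]
It remains to see that $i=u$ attains the maximum in \eqref{eq:G2}. The ratio there is
\[
g(i)=N-\frac12-\frac12\Big(N-i+\frac{P}{N-i}\Big).
\]
For $i\in[1:N-2]$, we thus have $g(i)\geq g(i+1)$ if and only if $(N-i)(N-i-1)\leq P$, which holds if and only if $i+1\geq j^*$. So $g$ is largest at $u$. \hfill$\square$

\section{Proof of Theorem \ref{thm:family}}\label{app:family}
By \eqref{eq:top}, it suffices to prove $f_k(m)\geq\widetilde B(k,m)$ by induction on $k$. The initial values are covered by $f_1(m)=1$ and \eqref{eq:ends}. Fix $k\in[1:K-1]$ and $m\in[2:N-1]$.

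Let $j\geq2$, $n\geq1$, and $t=j+n-1\leq N$. The proof of \eqref{eq:C}, applied to the servers $1,\ldots,t$ with $S_{t+1:N}$ given, yields
\[
s_{j-1}-s_t=h_k(A^{[k]}_{j:t}|S_{t+1:N})+h_k(S_{j:t}|A^{[k]}_{j:t},S_{t+1:N})
\geq\frac nt\big(f_k(t)-s_t\big)+nb_j.
\]
By \eqref{eq:split}, this rearranges to the first inequality of \cite[Lemma 3]{GZT},
\begin{equation}\label{eq:gen}
a_j+s_j\geq\frac{f_k(t)}{t}+\Big(\frac1n-\frac1t\Big)s_t+\frac{n-1}{n}\,s_{j-1}.
\end{equation}
Write \eqref{eq:A} as
\[
f_{k+1}(m)\geq1+\sum_{j=1}^m(a_j+s_j)-\sum_{i=2}^ms_{i-1}.
\]
As in \cite{GZT}, bound each $a_j+s_j$ by an average of lower bounds, with weights $c_j^n$. For $n=0$, use $a_j+s_j\geq s_j$. For $j\geq2$ and $n\geq1$, use \eqref{eq:gen}. For $j=n=1$, use $a_1+s_1\geq f_k(1)\geq k$. For $j=1$ and $n\geq2$, use $a_1+s_1\geq0$.

In these averages, the total coefficient of $s_{i-1}$ is the number $d_i\geq0$ of \eqref{eq:d}, while $s_N=0$. The induction hypothesis therefore gives
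\[
f_{k+1}(m)\geq\widetilde B(k+1,m)+\sum_{i=2}^N\big(d_i-\mathbf 1\{i\leq m\}\big)s_{i-1}.
\]
Put $v_1=0$, and $v_i=s_{i-1}/(N-i+1)$ for $i\in[2:N]$. This sequence is non-decreasing by \eqref{eq:han}. Summation by parts turns the last sum into
\[
\sum_{j=2}^N(v_j-v_{j-1})\sum_{i=j}^N(N-i+1)\big(d_i-\mathbf 1\{i\leq m\}\big).
\]
The inner sum is nonnegative, by \eqref{eq:adm} if $j\leq m$ and by $d_i\geq0$ if $j>m$. This completes the induction. \hfill$\square$

\end{document}
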